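\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\weak}{\mathrm{weak}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\Ra}{\Rightarrow}

\begin{document}

\title{Skorohod Representations and Metrizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a converse to the Skorohod--Blackwell--Dubins--Fernique theorem. The Radon probability measures on a topological group, a convex set or a square can be represented simultaneously by random elements, so that uniformly tight weakly convergent sequences become almost surely convergent, if and only if the $k$-coreflexion of the space is metrizable. In a wide class of locally convex spaces the same condition is necessary even for representing one sequence at a time. We characterize the Banach spaces whose weak unit ball satisfies this condition.

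We also show that Jakubowski's representation theorem for subsequences has no version that works for all measures at once. The counterexample is a Banach space with an unconditional basis which has a Schur subspace with Hilbert quotient. It answers questions of Banakh, Bogachev and Kolesnikov.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

In this paper we prove converses to the Skorohod representation theorem and use them to determine how far this theorem extends beyond metric spaces.

All spaces are Tychonoff, all vector spaces are real, and a {\em measure} is a Radon probability measure unless stated otherwise. A {\em representation} of a measure $\mu$ on $X$ is a Borel function $\xi:[0,1]\to X$ carrying Lebesgue measure $\lambda$ to $\mu$. A space $X$ has
\begin{itemize}
\item the {\em Skorohod property} if, whenever $\mu_n\to\mu$ weakly, these measures have representations with $\xi_n\to\xi$ almost surely;
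\item the {\em strong Skorohod property} if a representation $\xi_\mu$ can be fixed for every measure $\mu$ so that $\mu_n\to\mu$ implies $\xi_{\mu_n}\to\xi_\mu$ almost surely;
\item the {\em weak Skorohod property} if representations $\xi_\mu$ can be fixed so that $(\xi_{\mu_n})$ has an almost surely convergent subsequence whenever $(\mu_n)$ is uniformly tight.
\end{itemize}
Restricting the first two definitions to uniformly tight sequences gives the {\em uniformly tight} versions of these two properties.

Polish spaces have the first property by Skorohod \cite{Sk}, and the second by Blackwell and Dubins \cite{BD} and Fernique \cite{F}. Bogachev and Kolesnikov \cite{BK} extended the latter result to all metrizable spaces and showed that it fails for the inductive limit $\IR^\infty$ of Euclidean spaces. This raised the problem of finding the nonmetrizable spaces in which such representations exist. It was pursued by Banakh, Bogachev and Kolesnikov in \cite{BBK1,BBK2,BBK3}, and it led them to the theory of $k^*$-metrizable spaces \cite{BBK}. They call $X$ {\em $k$-metrizable} if it is the image of a metrizable space under a proper map; equivalently, the $k$-coreflexion of $X$ is metrizable. They call $X$ {\em $k^*$-metrizable} if it is the image of a metrizable space under a continuous map with a section that sends compact sets to relatively compact sets. Their positive results are collected in \cite[Theorem 10.2]{BBK}:
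$$
\begin{aligned}
\text{metrizable}&\ \Ra\ \text{strong Skorohod property},\\
\text{$k$-metrizable}&\ \Ra\ \text{uniformly tight strong Skorohod property},\\
\text{$k^*$-metrizable}&\ \Ra\ \text{weak Skorohod property}.
\end{aligned}
$$
No arrow can be reversed for all spaces, since the ordinal segment $[0,\w_1]$ has all three properties \cite{BBK1}. Converses were known in special situations. For instance, a dyadic compact space with the strong Skorohod property is metrizable \cite{BBK1}, and the weak topology of a Banach space has this property only in finite dimensions, see \cite[Remark 12.13]{BBK}.

Our main result, Theorem~\ref{main}, shows that the exceptions disappear in the presence of a group, convex or product structure: {\em a topological group, a convex subset of a topological vector space, or a product of two spaces containing infinite compact sets has the uniformly tight strong Skorohod property if and only if it is $k$-metrizable.} No separability, completeness or countability assumption is made. It follows that {\em an arbitrary $k$-space is metrizable if and only if its square has the strong Skorohod property.}

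The proof occupies Sections~\ref{s1}--\ref{s3}. We recover a metric from the representations themselves. Take $k$ slightly shifted copies of a point $x$, replace one of them by a copy of $y$, and consider the uniform measure on these $k$ atoms. There are $k$ ways to choose the replaced copy. We regard $y$ as close to $x$ if the $k$ events on which the replaced atom is drawn cover most of $[0,1]$.

In Section~\ref{s4} we turn to the original Skorohod theorem, in which the representations may depend on the sequence. We consider locally convex spaces whose seminorms are indexed by a Polish space in a lower semicontinuous way. This covers weak topologies of separable Banach spaces, spaces of distributions, and the usual function and operator spaces. Theorem~\ref{classical} says that {\em an absolutely convex subset of such a space has the uniformly tight Skorohod property if and only if it is $k$-metrizable.} In Section~\ref{s5} we show that the weak unit ball of a Banach space $X$ is $k$-metrizable exactly when there is a completely continuous operator on $X$ whose adjoint has norm dense range. This solves the $k$-metrizable case of \cite[Problem 12.11]{BBK}.

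The last two sections concern subsequences. Jakubowski \cite{J1} proved that if countably many continuous functions separate the points of $X$, then every uniformly tight sequence of measures on $X$ has a subsequence with almost surely convergent representations. Recently he obtained a simultaneous parametrization for any one uniformly tight family on a submetrizable space \cite{J2}. The weak Skorohod property asks for a single choice serving all such families. In Section~\ref{s6} we show that this is impossible in general: {\em there is a Banach space $X$ with an unconditional basis, having a Schur subspace with Hilbert quotient, such that $(X,\weak)$ fails the weak Skorohod property.} This answers negatively both parts of \cite[Question 12.4]{BBK} and the three-space question \cite[Question 12.7]{BBK}. In Section~\ref{s7} we prove that the James tree space has the weak Skorohod property in its weak topology. Thus the third arrow above, unlike the second, cannot be reversed even for weak topologies of separable Banach spaces.

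\section{$k$-Metrizable spaces and Skorohod properties}\label{s1}

In this section we reduce the $k$-metrizability of a space with a Skorohod property to a statement about convergent sequences.

A metric $d$ on a space $X$ will be called {\em adapted} if $x_n\to x$ in $X$ is equivalent to $d(x_n,x)\to0$. The next fact is contained in \cite[\S4]{BBK}.

\begin{proposition}\label{adapted}
A space $X$ is $k$-metrizable if and only if it has an adapted metric $d$ and all its compact subsets are sequentially compact. In this case $X$ and $(X,d)$ have the same compact subspaces.
\end{proposition}

\begin{proof}
Under the two conditions the identity map $(X,d)\to X$ is continuous, and the preimage of a compact set is sequentially compact, hence compact. Conversely, $X$ and its $k$-coreflexion have the same compact subspaces and the same convergent sequences. So the two conditions hold when the $k$-coreflexion is metrizable.
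\end{proof}

In particular, $k$-metrizability passes to subspaces and finite products. We shall use the positive results quoted in the Introduction.

\begin{theorem}[{\cite[Theorem 10.2]{BBK}}]\label{known}
Metrizable spaces have the strong Skorohod property, $k$-metrizable spaces have the uniformly tight strong Skorohod property, and $k^*$-metrizable spaces have the weak Skorohod property.
\end{theorem}

Adapted metrics will come from a sequential form of Moore's metrization theorem.

\begin{lemma}\label{moore}
Let $V_k$, $k\in\IN$, be symmetric subsets of $X\times X$ such that
\begin{enumerate}
\item[(a)] if $y_n\to x$, then for each $k$ we have $(x,y_n)\in V_k$ for all large $n$;
\item[(b)] if $k_n\to\infty$, $(x_n,y_n)\in V_{k_n}$ and $x_n\to z$, then $y_n\to z$.
\end{enumerate}
Then $X$ has an adapted metric.
\end{lemma}

\begin{proof}
By (a), each $V_k$ contains the diagonal. Taking finite intersections, we may assume that the sets $V_k$ decrease. Write $V[x]=\{y:(x,y)\in V\}$, and let $V^j$ denote the $j$-fold composition of $V$. By (a) and (b), a sequence converges to $x$ if and only if it eventually lies in each $V_k[x]$. In particular, $\bigcap_kV_k[x]=\{x\}$. Moreover,
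\begin{equation}\label{triple}
\text{for all $x$ and $k$ there is $m$ with }V_m^3[x]\subset V_k[x].
\end{equation}
Otherwise we could choose $y_m\in V_m^3[x]\setminus V_k[x]$, and three applications of (b) would give $y_m\to x$, contrary to (a).

Let $\tau$ be the topology consisting of all $U\subset X$ such that each $x\in U$ has some $V_k[x]\subset U$. For any $A\subset X$ the set $\{y:V_j[y]\subset A\text{ for some }j\}$ belongs to $\tau$, by \eqref{triple}. Hence the sets $V_k[x]$ form a $\tau$-neighborhood base at $x$. So $\tau$ is a $T_1$-topology with the same convergent sequences and limits as $X$.

Let $\mathcal U_m$ be the cover of $X$ by the $\tau$-interiors of the sets $V_m[y]$, $y\in X$. The star of $V_m[x]$ with respect to $\mathcal U_m$ lies in $V_m^3[x]$. By \eqref{triple}, every $\tau$-neighborhood of $x$ thus contains the $\mathcal U_m$-star of a smaller neighborhood, for some $m$. By Moore's theorem \cite[5.4.2]{En}, a $T_1$-space with such a sequence of open covers is metrizable.
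\end{proof}

The second condition of Proposition~\ref{adapted} turns out to be automatic. The reason is a theorem of Haydon, Levy and Odell \cite{HLO} on convergent convex combinations. We include a short proof of the case we need; its idea is due to Krupski and Plebanek \cite{KP}.

\begin{proposition}\label{seqcomp}
If $X$ has the uniformly tight Skorohod property, then all compact subsets of $X$ are sequentially compact.
\end{proposition}

\begin{proof}
Let $(x_n)$ be a sequence in a compact set $K\subset X$. Every measure $\nu$ on $K$ has a representation, so $L^1(\nu)$ embeds isometrically into $L^1[0,1]$ and is separable. In the compact space of measures on $K$ consider the nonempty compact convex set
$$M=\bigcap_n\overline{\conv}\{\delta_{x_m}:m\ge n\}.$$
By a {\em fiber} we mean a set $\{\nu\in M:\nu(f)=\mu(f)\text{ for all }f\in F\}$, where $\mu\in M$ and $F\subset C(K)$ is countable. Fibers are compact and convex, and the intersection of a countable decreasing family of fibers is a fiber.

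We claim that some fiber is a singleton. Suppose not. We construct decreasing fibers $M_\alpha$ and functions $f_\alpha\in C(K)$, $\alpha<\w_1$, such that $\nu(|f_\alpha-f_\beta|)\ge1$ for all $\beta<\alpha$ and $\nu\in M_\alpha$. At step $\alpha$ take a fiber $N$, contained in all earlier ones, on which each $\nu\mapsto\nu(f_\beta)$, $\beta<\alpha$, is constant. Choose distinct $\nu_0,\nu_1\in N$ and $f_\alpha\in C(K)$ with $\nu_1(f_\alpha)-\nu_0(f_\alpha)=2$. The measure $\mu=\frac12(\nu_0+\nu_1)\in N$ satisfies
$$2\mu(|f_\alpha-f_\beta|)\ge\nu_1(f_\alpha-f_\beta)-\nu_0(f_\alpha-f_\beta)=2\qquad(\beta<\alpha).$$
Let $M_\alpha$ consist of the measures in $N$ that agree with $\mu$ on all $|f_\alpha-f_\beta|$, $\beta<\alpha$. This completes the construction. By compactness some $\nu$ lies in all $M_\alpha$, and then $L^1(\nu)$ is nonseparable. This contradiction proves the claim.

So let $\mu$ be determined within $M$ by its values on a countable set $F$. Choose $\nu_n\in\conv\{\delta_{x_m}:m\ge n\}$ with $\nu_n(f)\to\mu(f)$ for all $f\in F$. Each cluster point of $(\nu_n)$ lies in $M$ and agrees with $\mu$ on $F$. Hence $\nu_n\to\mu$. Take almost surely convergent representations $\xi_n$ of $\nu_n$. For almost every $t$, the convergent sequence $(\xi_n(t))$ has the form $(x_{m_n})$ with $m_n\ge n$. Thus $(x_n)$ has a convergent subsequence.
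\end{proof}

A space is {\em sequentially Prohorov} if all weakly convergent sequences of measures on it are uniformly tight. Metrizable spaces are such by Le Cam's theorem, see \cite[\S8.6]{Bo}.

\begin{proposition}\label{prohorov}
For a $k$-metrizable space $X$ the following conditions are equivalent:
\begin{enumerate}
\item $X$ is sequentially Prohorov;
\item $X$ has the strong Skorohod property;
\item $X$ has the Skorohod property.
\end{enumerate}
\end{proposition}

\begin{proof}
Theorem~\ref{known} gives $(1)\Ra(2)$, and $(2)\Ra(3)$ is trivial.

$(3)\Ra(1)$ Let $d$ be an adapted metric and let $\mu_n\to\mu$. All these measures are concentrated on one $\sigma$-compact set $S$. By Proposition~\ref{adapted}, the two topologies have the same Borel sets in $S$, and the measures are Radon on $(S,d)$. Almost surely convergent representations also converge in $d$. So $\mu_n\to\mu$ weakly on $(S,d)$, and Le Cam's theorem gives uniform tightness.
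\end{proof}

\section{Recovering a metric from the representations}\label{s2}

This section contains the main argument. It applies to any space whose points can be moved slightly in many different ways.

\begin{definition}
A subspace $Z\subset X$ is {\em shiftable in $X$} if there are continuous maps $h_{k,i}:Z\to X$, where $k\in\IN$ and $1\le i\le k$, such that
\begin{enumerate}
\item[(S1)] for all $k$ and $z\in Z$ the points $h_{k,1}(z),\dots,h_{k,k}(z)$ are distinct;
\item[(S2)] if $k_n\to\infty$, $i_n\le k_n$ and $z_n,z\in Z$, then $z_n\to z$ if and only if $h_{k_n,i_n}(z_n)\to z$.
\end{enumerate}
\end{definition}

\begin{example}\label{shifts}
(a) A topological group containing a convergent sequence of distinct points is shiftable in itself. Take distinct elements $g_j$ tending to the unit and put $h_{k,i}(z)=zg_{k+i}$.

(b) A convex subset of a topological vector space is shiftable in itself if it has more than one point. Take distinct points $p_1,p_2,\dots$ of a segment in this set and put
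$$h_{k,i}(z)=\frac{kz+p_i}{k+1}.$$
Condition (S2) holds since the segment is bounded and the vector operations are continuous.

(c) If distinct points $y_j$ converge to $y$ in $Y$, then $Z\times\{y\}$ is shiftable in $Z\times Y$. Put $h_{k,i}(z,y)=(z,y_{k+i})$.
\end{example}

\begin{theorem}\label{core}
If $X$ has the uniformly tight strong Skorohod property, then every subspace $Z$ that is shiftable in $X$ has an adapted metric.
\end{theorem}

\begin{proof}
Denote by $\xi[\mu]$ the representation assigned to $\mu$. For $x,y\in Z$ and $i\le k$ put
$$
\mu_k(x)=\frac1k\sum_{j\le k}\delta_{h_{k,j}(x)},\qquad
\mu_{k,i}(x,y)=\frac1k\Big(\delta_{h_{k,i}(y)}+\sum_{j\ne i}\delta_{h_{k,j}(x)}\Big).
$$
These measures converge in two different regimes.
\begin{enumerate}
\item[(I)] If $k,i$ are fixed, $x_n\to x$ and $y_n\to x$, then the sequence $\mu_{k,i}(x_n,y_n)$ is uniformly tight and converges to $\mu_k(x)$.
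\item[(II)] If $k_n\to\infty$, $i_n\le k_n$, $x_n\to z$ and the points $y_n$ are arbitrary, then the sequence $\mu_{k_n,i_n}(x_n,y_n)$ is uniformly tight and converges to $\delta_z$.
\end{enumerate}
Statement (I) follows from the continuity of the maps $h_{k,j}$. For (II), let $F_n=\{h_{k_n,j}(x_n):j\le k_n\}$. By (S2), each neighborhood of $z$ contains all but finitely many of the sets $F_n$, so $\{z\}\cup\bigcup_nF_n$ is compact. The $n$-th measure has finite support and gives mass at least $1-1/k_n$ to $F_n$. This proves (II).

Now let $E_k(x,y)$ be the Borel set of all $t\in[0,1]$ for which there is $i\le k$ with
\begin{equation}\label{event}
\xi[\mu_{k,i}(x,y)](t)=h_{k,i}(y)\quad\text{and}\quad
\xi[\mu_{k,i}(y,x)](t)=h_{k,i}(x).
\end{equation}
The sets
$$V_k=\{(x,y)\in Z\times Z:\lambda(E_k(x,y))>1/2\}$$
are symmetric. We check the two conditions of Lemma~\ref{moore}.
\smallskip

(a) Let $y_n\to x$ and fix $k$. For almost every $t$ there is $i\le k$ with $\xi[\mu_k(x)](t)=h_{k,i}(x)$. By (I), we may assume in addition that both sequences
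$$\xi[\mu_{k,i}(x,y_n)](t),\qquad \xi[\mu_{k,i}(y_n,x)](t)$$
converge to $h_{k,i}(x)$. We may also assume that each of their terms is one of the $k$ atoms listed in the definition of the corresponding measure. In both cases the $j$-th atom tends to $h_{k,j}(x)$, and these $k$ limits are distinct by (S1). So for all large $n$ both terms equal the $i$-th atom, that is, $t\in E_k(x,y_n)$. Consequently $\lambda(E_k(x,y_n))\to1$, and $(x,y_n)\in V_k$ for all large $n$.
\smallskip

(b) Let $k_n\to\infty$, $(x_n,y_n)\in V_{k_n}$ and $x_n\to z$. Arrange all the measures $\mu_{k_n,i}(x_n,y_n)$, where $n\in\IN$ and $i\le k_n$, into one sequence, in order of increasing $n$. By (II) this sequence is uniformly tight and converges to $\delta_z$. So its representations converge to $z$ almost everywhere.

The set of points lying in infinitely many of the sets $E_{k_n}(x_n,y_n)$ has measure at least $1/2$. Choose in it a point at which the representations converge to $z$. By \eqref{event}, there are indices $i_n\le k_n$ such that $h_{k_n,i_n}(y_n)\to z$ along a subsequence. By (S2), $y_n\to z$ along this subsequence. The same argument applies to every subsequence of $((x_n,y_n))$. Hence $y_n\to z$.
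\end{proof}

\begin{remark}
Only finitely supported measures were used in this proof, and $[0,1]$ could be replaced by any probability space. So the conclusion cannot be avoided by passing to discrete measures or to a richer probability space.
\end{remark}

\section{The strong Skorohod property of groups, convex sets and products}\label{s3}

We can now prove the main result.

\begin{theorem}\label{main}
Let $X$ be a topological group, a convex subset of a topological vector space, or a product of two spaces each of which contains an infinite compact set. Then
\begin{enumerate}
\item $X$ has the uniformly tight strong Skorohod property if and only if $X$ is $k$-metrizable;
\item $X$ has the strong Skorohod property if and only if $X$ is $k$-metrizable and sequentially Prohorov;
\item if $X$ is a $k$-space, then both properties are equivalent to the metrizability of $X$.
\end{enumerate}
\end{theorem}

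\begin{proof}
1. Sufficiency is part of Theorem~\ref{known}. Suppose that $X$ has the uniformly tight strong Skorohod property. Its compact subsets are sequentially compact by Proposition~\ref{seqcomp}. By Proposition~\ref{adapted}, it remains to find an adapted metric.

If all convergent sequences in $X$ are eventually constant, the discrete metric is adapted. In all other cases a group or a convex set is shiftable in itself by Example~\ref{shifts}, and Theorem~\ref{core} applies.

Let $X=Y\times Y'$ be a product as in the statement. Each factor embeds into $X$, so it contains an infinite sequentially compact set, and hence a convergent sequence of distinct points. By Example~\ref{shifts}(c) and Theorem~\ref{core}, both factors have adapted metrics. Their sum is an adapted metric on $X$.

2. This follows from the first item and Proposition~\ref{prohorov}.

3. A $k$-space equals its $k$-coreflexion, so for it $k$-metrizability is the same as metrizability. It remains to apply the first item and Theorem~\ref{known}.
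\end{proof}

For general spaces this gives a probabilistic metrization theorem.

\begin{corollary}\label{square}
For every space $X$ the following conditions are equivalent:
\begin{enumerate}
\item $X$ is $k$-metrizable;
\item $X\times X$ has the uniformly tight strong Skorohod property;
\item $X\times[0,1]$ has the uniformly tight strong Skorohod property.
\end{enumerate}
A $k$-space $X$ is metrizable if and only if $X\times X$, or equivalently $X\times[0,1]$, has the strong Skorohod property.
\end{corollary}

\begin{proof}
Finite products of $k$-metrizable spaces are $k$-metrizable, so (1) implies (2) and (3). If all compact subsets of $X$ are finite, then (1) holds automatically. Otherwise it follows from either (2) or (3) by Theorem~\ref{main}. The last assertion follows from this equivalence and Theorem~\ref{known}.
\end{proof}

Thus $k$-metrizable spaces form the largest class that is closed under finite products and consists of spaces with the uniformly tight strong Skorohod property.

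\begin{example}
The product $[0,\w_1]\times[0,1]$ fails the strong Skorohod property, although both factors have it. A compact convex set has this property exactly when it is metrizable. So it fails for the Helly space of nondecreasing functions $[0,1]\to[0,1]$, which is compact, separable and first countable. It also fails for the weak$^*$ dual ball of every nonseparable Banach space.
\end{example}

\section{The Skorohod property in locally convex spaces}\label{s4}

In this section the representations may depend on the sequence of measures. Some restriction on the space is then needed.

\begin{example}
Let $B$ be the unit ball of $l^2(\w_1)$ with the weak topology. For a measure $\mu$ on $B$ we have $\sum_\alpha\int x(\alpha)^2\,d\mu\le1$, so all but countably many coordinates vanish on the support of $\mu$. Hence countably many measures are always concentrated on one metrizable compact subset, and $B$ has the Skorohod property. By Theorem~\ref{main}, it does not have the strong one.
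\end{example}

\begin{definition}
A locally convex space $E$ {\em has a Polish family of seminorms} if its topology is generated by seminorms $p_z$, indexed by the points of a Polish space $P$, such that $z\mapsto p_z(x)$ is lower semicontinuous for each $x\in E$.
\end{definition}

This class contains the following spaces:
\begin{itemize}
\item separable Banach spaces with the weak topology ($P$ is the weak$^*$ dual ball);
\item duals of separable Fr\'echet spaces $F$ with the weak$^*$ or the compact-open topology ($P$ is $F$ or its hyperspace of nonempty compact sets);
\item the space $\mathcal D'$ of distributions with the weak or the strong topology ($P$ is a countable topological sum of index spaces from the preceding item);
\item the function spaces $C_p(S)$ for Souslin $S$ and $C_k(S)$ for Polish $S$;
\item spaces of operators between separable Banach spaces with the weak or the strong operator topology.
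\end{itemize}

The first step does not use the seminorms. Its method, displacing a small piece of a nonatomic measure, is modelled on the example of $\IR^\infty$ in \cite{BK}.

\begin{lemma}\label{diagonal}
Let $B$ be an absolutely convex subset of a topological vector space, and suppose that $B$ has the uniformly tight Skorohod property. If $y_{k,n}\in B$ and $\lim_ny_{k,n}=0$ for each $k$, then there are numbers $n_k$ with $\lim_ky_{k,n_k}=0$.
\end{lemma}

\begin{proof}
We may assume that $B$ contains a vector $a\ne0$. For $i\le k$ let $J_{k,i}=(\frac{i-1}k,\frac ik)$. Let $\mu$ and $\mu_{k,i,n}$ be the images of $\lambda$ under the $B$-valued functions
$$u\mapsto\tfrac12ua\qquad\text{and}\qquad u\mapsto\tfrac12\big(ua+\mathbf 1_{J_{k,i}}(u)\,y_{k,n}\big).$$
For a bounded continuous function $f$, the difference $|\mu_{k,i,n}(f)-\mu(f)|$ is at most $2\|f\|_\infty/k$, and it tends to zero as $n\to\infty$ for fixed $k,i$. Therefore the whole family $(\mu_{k,i,n})$, enumerated in any way, converges to $\mu$. It is also uniformly tight. Indeed, for each $m$ the set $L_m=\{0\}\cup\{y_{k,n}:k\le m,\ n\in\IN\}$ is compact, and every measure of the family gives mass at least $1-1/m$ to $\frac12([0,1]a+L_m)$.

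Take representations $\xi_{k,i,n}$ converging almost surely to a representation $\xi$ of $\mu$. Fix a point $t$ of convergence such that $2\xi(t)=ua$ with an irrational $u\in(0,1)$, and such that each $\xi_{k,i,n}(t)$ lies in the ($\sigma$-compact) range of the function defining $\mu_{k,i,n}$. Choose $i(k)$ with $u\in J_{k,i(k)}$ and write
$$2\xi_{k,i(k),n}(t)=u_{k,n}a+\mathbf 1_{J_{k,i(k)}}(u_{k,n})\,y_{k,n},\qquad u_{k,n}\in[0,1].$$
For fixed $k$ the left side tends to $ua$ and the last term tends to zero, so $u_{k,n}\to u$. Choose $n_k$ with $u_{k,n_k}\in J_{k,i(k)}$. Then $|u_{k,n_k}-u|<1/k$, and
$y_{k,n_k}=2\xi_{k,i(k),n_k}(t)-u_{k,n_k}a\to0$.
\end{proof}

The second step is a Baire category argument. That diagonalization together with definability yields first countability is known for countable spaces with analytic topology, see \cite{TU}.

\begin{theorem}\label{classical}
Let $B$ be an absolutely convex subset of a locally convex space with a Polish family of seminorms. The following conditions are equivalent:
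\begin{enumerate}
\item $B$ is $k$-metrizable;
\item $B$ has the uniformly tight strong Skorohod property;
\item $B$ has the uniformly tight Skorohod property.
\end{enumerate}
Moreover, $B$ has the Skorohod property if and only if it is $k$-metrizable and sequentially Prohorov.
\end{theorem}

\begin{proof}
By Theorem~\ref{known} and Proposition~\ref{prohorov}, only $(3)\Ra(1)$ needs a proof. Let $(p_z)_{z\in P}$ be the given family. Call $A\subset P$ {\em $\e$-small} if every null sequence $(x_n)$ in $B$ satisfies $\sup_{z\in A}p_z(x_n)\le\e$ for all large $n$.

We claim that $P$ is a countable union of $\e$-small sets for every $\e>0$. Let $G$ be the union of all open sets that are countable unions of $\e$-small sets. As $P$ is second countable, $G$ is itself such a countable union. Suppose that $F=P\setminus G$ is nonempty. List a countable base of nonempty open subsets of $F$ as $(W_k)$, repeating each set infinitely often. No $W_k$ is $\e$-small, because $G\cup W_k$ is open and larger than $G$. So for each $k$ there is a null sequence $(y_{k,n})_n$ in $B$ with $\sup_{z\in W_k}p_z(y_{k,n})>\e$ for all $n$.

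Lemma~\ref{diagonal} gives a null sequence $x_k=y_{k,n_k}$. The set $O_k=\{z\in F:p_z(x_k)>\e\}$ is open in $F$ and meets $W_k$. Hence $\bigcup_{k\ge j}O_k$ is dense in $F$ for each $j$. By the Baire theorem, some $z$ belongs to infinitely many sets $O_k$. This contradicts $p_z(x_k)\to0$ and proves the claim.

For each $j$ write $P=\bigcup_lA_{j,l}$ with $(1/j)$-small sets $A_{j,l}$, and put
$$U_k=\{x\in B:p_z(x)\le1/j\text{ for all }j,l\le k\text{ and }z\in A_{j,l}\}.$$
These sets decrease, and a sequence in $B$ is null if and only if it eventually lies in each $U_k$. Since $\frac12(x-y)\in B$ for all $x,y\in B$, the sets
$$V_k=\{(x,y)\in B\times B:\tfrac12(x-y)\in U_k\}$$
satisfy the conditions of Lemma~\ref{moore}. So $B$ has an adapted metric, and it is $k$-metrizable by Propositions~\ref{adapted} and \ref{seqcomp}.
\end{proof}

\section{The $k$-metrizability of weak unit balls}\label{s5}

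Here we express the preceding criteria for weak unit balls in linear terms. An operator is {\em completely continuous} if it sends weakly null sequences to norm null sequences. A Banach space has the {\em Schur property} if its identity operator is completely continuous.

\begin{theorem}\label{ball}
For a Banach space $X$ with closed unit ball $B$ the following conditions are equivalent:
\begin{enumerate}
\item $(B,\weak)$ has the uniformly tight strong Skorohod property;
\item $(B,\weak)$ is $k$-metrizable;
\item there is a completely continuous operator $T:X\to W$ into a Banach space such that $T^*(W^*)$ is norm dense in $X^*$.
\end{enumerate}
If $X$ is separable, then they are also equivalent to
\begin{enumerate}
\item[(4)] $(B,\weak)$ has the uniformly tight Skorohod property.
\end{enumerate}
\end{theorem}

\begin{proof}
In view of Theorems~\ref{main} and \ref{classical}, it suffices to prove $(2)\Leftrightarrow(3)$.

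$(3)\Ra(2)$ A bounded sequence $(x_n)$ is weakly null if and only if $\|Tx_n\|\to0$. So $\|Tx-Ty\|$ is an adapted metric on $(B,\weak)$. Weakly compact sets are sequentially compact by the Eberlein--\v Smulian theorem.

$(2)\Ra(3)$ Let $d$ be an adapted metric, and let $C_n\subset B$ be the absolutely convex hull of $\{x\in B:d(x,0)<1/n\}$. Each weakly null sequence in $B$ eventually lies in every $C_n$. On the other hand, $\sup_{C_n}|f|\to0$ for each $f\in X^*$, since $f$ is $d$-continuous. It follows that for every $n$ there is $n'$ with $B\cap3C_{n'}\subset C_n$. Otherwise there would be a weakly null sequence in $B\setminus C_n$.

Fix $m$. Choose $n_0=m,n_1,n_2,\dots$ with $B\cap3C_{n_j}\subset C_{n_{j-1}}$, and consider the absolutely convex set
$$D=\bigcup_{r\ge1}\big(2C_{n_1}+4C_{n_2}+\dots+2^rC_{n_r}\big).$$
We claim that $B\cap D\subset2C_m$. Let $x=y_1+\dots+y_r\in B$ with $y_j\in2^jC_{n_j}$. Put $z_j=y_j+\dots+y_r$ and $z_{r+1}=0$. Since $z_j=x-y_1-\dots-y_{j-1}$, we have $\|z_j\|\le2^j$. If $z_{j+1}\in2^{j+1}C_{n_j}$, then
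$$2^{-j}z_j\in B\cap3C_{n_j}\subset C_{n_{j-1}}.$$
Downward induction gives $x=z_1\in2C_m$, as claimed.

A weakly null sequence in $X$ is contained in some $2^jB$, so it eventually lies in $2^jC_{n_j}\subset D$. The same is true of each of its multiples. Hence $D$ is absorbing, and its Minkowski functional $q_m$ is a seminorm tending to zero on weakly null sequences. In particular, $q_m$ is norm continuous.

Choose $c_m>0$ with $c_mq_m\le2^{-m}\|\cdot\|$ and put $q=\sum_mc_mq_m$. Then $q$ tends to zero on weakly null sequences. Conversely, a sequence in $B$ on which $q$ tends to zero eventually lies in each $2C_m$, so it is weakly null. Thus $q$ is a norm, and the natural map $T$ from $X$ to the completion $W$ of $(X,q)$ is completely continuous.

Finally, let $f\in X^*$ and $\e>0$. There is $\delta>0$ such that $|f|\le\e$ on $\{x\in B:q(x)\le\delta\}$. So $|f|\le\e\|\cdot\|+\e\delta^{-1}q$ on $X$. By the Hahn--Banach theorem, $f$ is the sum of a functional of norm at most $\e$ and a $q$-continuous functional. The latter belongs to $T^*(W^*)$.
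\end{proof}

\begin{remark}
Condition (3) unites the two basic cases treated in \cite[\S12]{BBK}. For a Schur space one takes the identity operator, and for a space with separable dual one takes a compact operator. The weak unit balls of $L^1[0,1]$ and of the James tree space are not $k$-metrizable \cite[\S12]{BBK}. By Theorem~\ref{ball}, in these spaces the passage to a subsequence in Jakubowski's theorem is unavoidable, even for weakly convergent, uniformly tight sequences of measures on the unit ball.
\end{remark}

\section{A Banach space without the weak Skorohod property}\label{s6}

The aim of this section is the following result.

\begin{theorem}\label{counter}
There is a Banach space $X$ with an unconditional basis such that
\begin{enumerate}
\item $X$ has a closed subspace $Y$ with the Schur property for which $X/Y$ is isomorphic to $l^2$;
\item $(X,\weak)$ fails the weak Skorohod property, and hence is not $k^*$-metrizable.
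\end{enumerate}
\end{theorem}

Both $(Y,\weak)$ and $(X/Y,\weak)$ are $k^*$-metrizable by \cite[Propositions 12.1 and 12.2]{BBK}. So neither $k^*$-metrizability nor the weak Skorohod property of the weak topology is a three-space property.

We use the standard method of defining a norm by hereditary families of finite sets. Avil\'es, Plebanek and Rodr\'\i guez \cite{APR} studied unconditional bases that produce complicated lattices of weakly compact sets, a topic closely related to the failure of $k^*$-metrizability. The new features here are the probabilistic obstruction and property (1).

Let $I_n=\{1,\dots,n^4\}$ for $n\ge1$. A {\em node of level $n$} is an element of $I_1\times\dots\times I_{n-1}$, and a {\em branch} is an element of $\Sigma=\prod_nI_n$. Nodes are ordered by extension, and every node extends itself. For a branch $b$ let $b^n=(b(1),\dots,b(n-1))$ be its node of level $n$.

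Let $\Gamma$ consist of all pairs $(s,u)$, where $s$ is a node of some level $n$ and $u$ is a function from $I_n$ to $\{1,\dots,n\}$. We call $n$ the level of $(s,u)$. Each level of $\Gamma$ is finite. For $b\in\Sigma$ and $k\ge1$ put
$$A_{b,k}=\{(b^n,u)\in\Gamma:n\ge1,\ u(b(n))=k\}.$$
All points of $A_{b,k}$ have level at least $k$.

For $F\subset\Gamma$ and a node $s$, let $F_s$ be the set of points of $F$ whose node extends $s$. Call $F$ {\em $0$-split} if it is nonempty. Call it {\em $(r+1)$-split} if $F_s$ and $F_{s'}$ are $r$-split for some incomparable nodes $s,s'$. A superset of an $r$-split set is $r$-split; in particular, an $(r+1)$-split set is $r$-split.

For $r\ge1$ let $\FF_r$ be the family of all finite $F\subset\Gamma$ that are not $r$-split and satisfy $|F\cap A_{b,k}|\le r$ for all $b$ and $k$. For a finitely supported function $x$ on $\Gamma$ put
$$|x|_r=\sup_{F\in\FF_r}\sum_{\gamma\in F}|x(\gamma)|,\qquad
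\|x\|=\|x\|_2+\sum_{r\ge1}2^{-r}|x|_r,$$
where $\|\cdot\|_2$ is the norm of $l^2(\Gamma)$. Let $Z$ be the completion in this norm. The unit vectors $e_\gamma$ form a bounded unconditional basis of $Z$.

\begin{lemma}\label{basis}
Let $b$ be a branch.
\begin{enumerate}
\item For each $k$ the family $(e_\gamma)_{\gamma\in A_{b,k}}$ is equivalent to the unit basis of $l^2$. In particular, $K_{b,k}=\{0\}\cup\{e_\gamma:\gamma\in A_{b,k}\}$ is weakly compact.
\item If $\gamma_j=(b^{n_j},u_j)$, where $n_1<n_2<\dots$ and the numbers $u_j(b(n_j))$ are distinct, then $(e_{\gamma_j})$ is equivalent to the unit basis of $l^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. If $x$ is supported in $A_{b,k}$, then $|x|_r\le r\|x\|_2$. So $\|x\|_2\le\|x\|\le3\|x\|_2$.

2. The set $\{\gamma_j:j\in\IN\}$ is not $1$-split, and it meets each $A_{b,k}$ at most once. Let $b'\ne b$, and let $m$ be the first coordinate at which these branches differ. If $\gamma_j\in A_{b',k}$, then either $n_j=m$, or $n_j<m$ and $\gamma_j\in A_{b,k}$. So there are at most two such $j$. Thus all finite sets of points $\gamma_j$ belong to $\FF_2$, and $\|\sum a_je_{\gamma_j}\|\ge\frac14\sum|a_j|$.
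\end{proof}

Let $\pi_n$ be the measure on $\{1,\dots,n\}$ with $\pi_n(k)=2^{-k}$ for $k<n$ and $\pi_n(n)=2^{1-n}$. For a node $s$ of level $n$, let $\mu_s$ be the image of the product measure $\pi_n^{I_n}$ under $u\mapsto e_{(s,u)}$. This is a countable family of finitely supported measures on $Z$.

\begin{proposition}\label{nocoupling}
For every branch $b$ the sequence $(\mu_{b^n})$ is uniformly tight on $(Z,\weak)$. However, if $\xi_s$ are random vectors with distributions $\mu_s$ on any common probability space, then there is a branch $b$ such that each subsequence of $(\xi_{b^n})$ almost surely fails to converge weakly.
\end{proposition}

\begin{proof}
The first assertion holds because $\mu_{b^n}(K_{b,1}\cup\dots\cup K_{b,j})\ge1-2^{-j}$ for all $n$ and $j$.

Denote the probability by $\mathbb P$ and write $\xi_s=e_{(s,U_s)}$. If $s$ has level $n$, the variables $U_s(i)$, $i\in I_n$, are independent with distribution $\pi_n$. We shall choose $b(1),b(2),\dots$ inductively. Once $b(n)$ is chosen, put
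$$\kappa_n=U_{b^n}(b(n)),\qquad v_{n,k}=\mathbf 1_{\{\kappa_n=k\}}-2^{-k}\quad(k<n).$$
We require that, in $L^2(\mathbb P)$,
\begin{equation}\label{orth}
|\langle v_{n,k},v_{m,k}\rangle|\le1/n\qquad\text{whenever }k<m<n.
\end{equation}
Suppose that $b^n$ is known, and fix $k<m<n$. The functions $\mathbf 1_{\{U_{b^n}(i)=k\}}-2^{-k}$, $i\in I_n$, are orthogonal and have norm at most one. By Bessel's inequality, fewer than $n^2$ of them have an inner product with $v_{m,k}$ of modulus greater than $1/n$. There are fewer than $n^2$ pairs $(k,m)$, while $|I_n|=n^4$. So some choice of $b(n)$ satisfies \eqref{orth}.

For each $k$ the sequence $(v_{n,k})_{n>k}$ is bounded, and by \eqref{orth} it is weakly null in $L^2(\mathbb P)$. Let $N\subset\IN$ be infinite, and let $H$ be the event that $\kappa_n\ne k$ for all $n\in N$. For all $n\in N$ with $n>k$ we have $\langle v_{n,k},\mathbf 1_H\rangle=-2^{-k}\mathbb P(H)$. Hence $\mathbb P(H)=0$.

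So the sequence $(\kappa_n)_{n\in N}$ almost surely takes every value $k\ge1$. By Lemma~\ref{basis}(2), the sequence $(\xi_{b^n})_{n\in N}$ then contains a subsequence equivalent to the unit basis of $l^1$, and it cannot converge weakly.
\end{proof}

The splitting condition in the definition of $\FF_r$ serves the next lemma.

\begin{lemma}\label{schur}
If $(x_n)$ is weakly null in $Z$ and $\|x_n\|_2\to0$, then $\|x_n\|\to0$.
\end{lemma}

\begin{proof}
Suppose not. Passing to a subsequence and making a norm null perturbation, we may assume that the vectors $x_n$ have disjoint finite supports and that $\|x_n\|\ge2\delta>0$. The least level in the support of $x_n$ then tends to infinity. We shall find a subsequence satisfying a lower $l^1$-estimate, which is impossible for a weakly null sequence.

Assume first that $|x_n|_r\to0$ for every $r$. After passing to a subsequence, there are disjoint finite sets $R_n\subset\IN$ with $\sum_{r\in R_n}2^{-r}|x_n|_r\ge\delta$. Since the supports are disjoint,
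$$\Big\|\sum_na_nx_n\Big\|\ge\sum_n\sum_{r\in R_n}2^{-r}|a_n|\,|x_n|_r\ge\delta\sum_n|a_n|.$$

In the remaining case put $w_n(F)=\sum_{\gamma\in F}|x_n(\gamma)|$. After passing to a subsequence, there are $r$ and sets $F_n\in\FF_r$, contained in the supports of $x_n$, with $\inf_nw_n(F_n)>0$. The numbers $w_n(F_n)\le2^r\|x_n\|$ are bounded. So we may assume that $\nu(s)=\lim_nw_n((F_n)_s)$ exists for every node $s$. As the levels tend to infinity, $\nu(s)$ is the sum of the values of $\nu$ at the immediate successors of $s$. Therefore $\nu$ defines a nonzero finite Borel measure on $\Sigma$.

This measure has an atom. Otherwise each node with $\nu(s)>0$ would have two incomparable extensions with the same property. Induction on $j$ would then show that $(F_n)_s$ is $j$-split for all large $n$, whenever $\nu(s)>0$. For $j=r$ this contradicts $F_n\in\FF_r$.

Let $b$ be an atom, of mass $2\eta$. We choose $n_1<n_2<\dots$, levels $1=l_0<l_1<\dots$ and sets $G_j\subset F_{n_j}$ such that
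\begin{itemize}
\item the nodes of all points of $G_j$ extend $b^{l_{j-1}}$ and have level less than $l_j$;
\item $G_j\cap A_{b,k}=\emptyset$ for $k<l_{j-1}$;
\item $w_{n_j}(G_j)\ge\eta$.
\end{itemize}
Given $l_{j-1}$, let $s=b^{l_{j-1}}$. Then $w_n((F_n)_s)>\frac32\eta$ for large $n$. The points to be removed from $(F_n)_s$ to meet the second condition have total weight at most $rl_{j-1}\|x_n\|_2$, which tends to zero. This gives $n_j$ and $G_j$, and then we take $l_j$ large enough.

We claim that each union $G=G_1\cup\dots\cup G_J$ belongs to $\FF_{2r}$. The set $G_j$ can meet $A_{b,k}$ only if $l_{j-1}\le k<l_j$, so $|G\cap A_{b,k}|\le r$. Let $b'$ be a branch that first differs from $b$ at the coordinate $m$, and choose $j$ with $l_{j-1}\le m<l_j$. For $i>j$ the set $G_i$ misses $A_{b',k}$. For $i<j$ we have $G_i\cap A_{b',k}=G_i\cap A_{b,k}$. Hence $|G\cap A_{b',k}|\le2r$.

Next, let $s$ be a node not lying on $b$. Again let $m$ be the first coordinate at which $s$ and $b$ differ, and let $l_{j-1}\le m<l_j$. The points of $G_s$ have level greater than $m$, so they do not lie in $G_i$ for $i<j$. Their nodes differ from $b$ at $m$, so they do not lie in $G_i$ for $i>j$. Thus $G_s\subset G_j$, and $G_s$ is not $r$-split. Of two incomparable nodes at least one does not lie on $b$. Therefore $G$ is not $(r+1)$-split, and the claim follows.

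By the claim, $\|\sum_ja_jx_{n_j}\|\ge2^{-2r}\eta\sum_j|a_j|$ for all finite sums.
\end{proof}

The last step is the device used by Castillo and Gonz\'alez \cite{CG} in the three-space problem for the Dunford--Pettis property.

\begin{proof}[Proof of Theorem~\ref{counter}]
The space $X=Z\oplus l^1$ has an unconditional basis. It contains $Z$, so it satisfies (2) by Proposition~\ref{nocoupling} and Theorem~\ref{known}.

Let $\iota:Z\to l^2(\Gamma)$ be the formal identity and $q:l^1\to l^2(\Gamma)$ a bounded linear surjection. Let $Y$ be the kernel of the surjection $(z,y)\mapsto\iota z+qy$, so that $X/Y$ is isomorphic to $l^2$. Suppose that $(z_n,y_n)\in Y$ tends weakly to zero. Then $\|y_n\|\to0$ by the Schur property of $l^1$. Hence $\|z_n\|_2=\|qy_n\|_2\to0$, and $\|z_n\|\to0$ by Lemma~\ref{schur}. So $Y$ has the Schur property.
\end{proof}

Corson proved that the weak topology of $C(K)$ has a countable $k$-network only for countable compact $K$; see \cite{GKKM} for this result and its extensions. For metrizable $K$ we obtain a probabilistic strengthening.

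\begin{corollary}
For a compact metrizable space $K$, the space $(C(K),\weak)$ has the weak Skorohod property if and only if $K$ is countable.
\end{corollary}

\begin{proof}
If $K$ is countable, then $C(K)^*$ is separable and the weak topology is $k^*$-metrizable \cite[Proposition 12.1]{BBK}. If $K$ is uncountable, it maps continuously onto $[0,1]$. Then $C(K)$ contains a copy of $C[0,1]$, and hence a copy of $Z$. So Proposition~\ref{nocoupling} applies.
\end{proof}

\section{The weak Skorohod property of the James tree space}\label{s7}

In this final section we show that Theorem~\ref{main} has no counterpart for the weak Skorohod property and $k^*$-metrizability.

The James tree space $JT$ is the completion of the space of finitely supported functions on the dyadic tree in the norm
$$\|x\|=\sup\Big(\sum_i\Big|\sum_{s\in S_i}x(s)\Big|^2\Big)^{1/2},$$
where $(S_i)$ runs over finite families of disjoint segments. Each branch $b\in2^\w$ gives a functional $b^*(x)=\sum_{s\subset b}x(s)$ of norm one. The function $b\mapsto b^*(x)$ is continuous, as one sees by approximating $x$ with finitely supported vectors. By Lindenstrauss and Stegall \cite{LS}, the coordinate functionals and the functionals $b^*$ span a norm dense subspace of $JT^*$. The space $(JT,\weak)$ is not $k^*$-metrizable \cite[\S12]{BBK}.

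\begin{theorem}\label{james}
The space $(JT,\weak)$ has the weak Skorohod property.
\end{theorem}

\begin{proof}
For a node $s$ put $p_s(x)=\max\{|b^*(x)|:b\supset s\}$. This is a $1$-Lipschitz seminorm. Fix a countable norm dense set $D\subset JT$. Let $\Phi:JT\to\IR^\IN$ be the map whose coordinates are the functions $\|x\|$, $x(s)$ and $p_s(x-y)$, for all nodes $s$ and all $y\in D$.

The norm and weak Borel sets of $JT$ coincide. The map $\Phi$ is injective and norm continuous, so it is a Borel isomorphism onto a Borel set. Let $\nu\mapsto\eta_\nu$ witness the strong Skorohod property of $\IR^\IN$. For a measure $\mu$ on $(JT,\weak)$ put $\xi_\mu=\Phi^{-1}\circ\eta_{\Phi(\mu)}$, with value $0$ on the null set where this is undefined. This is a representation of $\mu$.

Let $(\mu_n)$ be uniformly tight and write $\xi_n=\xi_{\mu_n}$. Choose weakly compact sets $K_k$ with $\mu_n(K_k)\ge1-1/k$ for all $n$. Since $\Phi$ sends bounded sets to relatively compact sets, we may pass to a subsequence along which $\Phi(\mu_n)$ converges. Then $\Phi(\xi_n)$ converges almost surely. For almost every $t$, infinitely many of the vectors $\xi_n(t)$ lie in a single $K_k$. So their coordinatewise limit $\xi(t)$ belongs to $JT$. It is measurable, since the coordinate functionals generate the Borel $\sigma$-algebra.

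Put $z_n=\xi_n-\xi$. Almost surely this sequence is bounded by some $C=C(t)$ and is coordinatewise null. Approximating $\xi(t)$ by points of $D$, we see that the limits $q_s=\lim_np_s(z_n)$ exist. Branches through distinct nodes of length $j$ are disjoint from that level on, and the contribution of the earlier levels tends to zero. Hence $\sum_{|s|=j}q_s^2\le C^2$ for all $j$. It follows that for each $\e>0$ the random set
$$B_\e=\{b\in2^\w:q_s\ge\e\text{ for all }s\subset b\}$$
is finite. For $b\notin B_\e$ we have $\limsup_n|b^*(z_n)|<\e$.

Let $W_{n,\e}=\max\{|b^*(z_n)|:b\in B_\e\}$, where $\max\emptyset=0$. The numbers $q_s$ do not increase when $s$ is extended. By the compactness of $2^\w$ and the continuity of $b\mapsto b^*(z_n)$,
$$W_{n,\e}=\lim_{j\to\infty}\max\{p_s(z_n):|s|=j,\ q_s\ge\e\},$$
so $W_{n,\e}$ is measurable. On $K_k$ coordinatewise convergence implies weak convergence. Since $B_\e$ is finite, $\mathbf 1_{\{\xi_n\in K_k\}}W_{n,\e}\to0$ almost surely for each $k$. Therefore $W_{n,\e}\to0$ in probability.

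Pass to a subsequence along which $W_{n,1/m}\to0$ almost surely for all $m\in\IN$. Along it, almost surely, $b^*(z_n)\to0$ for all branches $b$ at once. As $(z_n)$ is also bounded and coordinatewise null, it is almost surely weakly null.
\end{proof}

By Theorems~\ref{counter} and \ref{james}, the separable Banach spaces whose weak topology has the weak Skorohod property form a proper subclass of all separable Banach spaces, strictly larger than the class of those with $k^*$-metrizable weak topology. We do not know how to describe it.

\begin{problem}
Which separable Banach spaces have the weak Skorohod property in the weak topology?
\end{problem}

\begin{thebibliography}{99}

\bibitem{APR} A.~Avil\'es, G.~Plebanek, J.~Rodr\'\i guez, {\em Tukey classification of some ideals on $\omega$ and the lattices of weakly compact sets in Banach spaces}, Adv. Math. {\bf 310} (2017), 696--758.

\bibitem{BBK1} T.O.~Banakh, V.I.~Bogachev, A.V.~Kolesnikov, {\em Topological spaces with the strong Skorokhod property}, Georgian Math. J. {\bf 8} (2001), 201--220.

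\bibitem{BBK2} T.O.~Banakh, V.I.~Bogachev, A.V.~Kolesnikov, {\em Topological spaces with the strong Skorokhod property, II}, in: Functional Analysis and its Applications, North-Holland Math. Stud. {\bf 197}, Elsevier, 2004, 23--47.

\bibitem{BBK3} T.O.~Banakh, V.I.~Bogachev, A.V.~Kolesnikov, {\em Topological spaces with the Skorokhod representation property}, Ukrainian Math. J. {\bf 57} (2005), 1371--1386.

\bibitem{BBK} T.O.~Banakh, V.I.~Bogachev, A.V.~Kolesnikov, {\em $k^*$-Metrizable spaces and their applications}, J. Math. Sci. {\bf 155} (2008), 475--522. Statements are numbered as in arXiv:0810.3021.

\bibitem{BD} D.~Blackwell, L.E.~Dubins, {\em An extension of Skorohod's almost sure representation theorem}, Proc. Amer. Math. Soc. {\bf 89} (1983), 691--692.

\bibitem{Bo} V.I.~Bogachev, {\em Measure Theory}, Vol.~II, Springer, 2007.

\bibitem{BK} V.I.~Bogachev, A.V.~Kolesnikov, {\em Open mappings of probability measures and the Skorokhod representation theorem}, Theory Probab. Appl. {\bf 46} (2002), 20--38.

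\bibitem{CG} J.M.F.~Castillo, M.~Gonz\'alez, {\em The Dunford--Pettis property is not a three-space property}, Israel J. Math. {\bf 81} (1993), 297--299.

\bibitem{En} R.~Engelking, {\em General Topology}, Heldermann, 1989.

\bibitem{F} X.~Fernique, {\em Un mod\`ele presque s\^ur pour la convergence en loi}, C. R. Acad. Sci. Paris S\'er.~I {\bf 306} (1988), 335--338.

\bibitem{GKKM} S.~Gabriyelyan, J.~K\c akol, W.~Kubi\'s, W.~Marciszewski, {\em Networks for the weak topology of Banach and Fr\'echet spaces}, J. Math. Anal. Appl. {\bf 432} (2015), 1183--1199.

\bibitem{HLO} R.~Haydon, M.~Levy, E.~Odell, {\em On sequences without weak$^*$ convergent convex block subsequences}, Proc. Amer. Math. Soc. {\bf 100} (1987), 94--98.

\bibitem{J1} A.~Jakubowski, {\em The almost sure Skorokhod representation for subsequences in nonmetric spaces}, Theory Probab. Appl. {\bf 42} (1998), 167--174.

\bibitem{J2} A.~Jakubowski, {\em The Riesz representation in submetric spaces and its probabilistic aspects}, preprint, 2026, arXiv:2610.35661.

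\bibitem{KP} M.~Krupski, G.~Plebanek, {\em A dichotomy for the convex spaces of probability measures}, Topology Appl. {\bf 158} (2011), 2184--2190.

\bibitem{LS} J.~Lindenstrauss, C.~Stegall, {\em Examples of separable spaces which do not contain $\ell_1$ and whose duals are non-separable}, Studia Math. {\bf 54} (1975), 81--105.

\bibitem{Sk} A.V.~Skorohod, {\em Limit theorems for stochastic processes}, Theory Probab. Appl. {\bf 1} (1956), 261--290.

\bibitem{TU} S.~Todor\v cevi\'c, C.~Uzc\'ategui, {\em Analytic $k$-spaces}, Topology Appl. {\bf 146--147} (2005), 511--526.

\end{thebibliography}

\end{document}
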